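\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}

\title{A short proof that greedy spanners of\\ $H$-minor-free graphs are light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borradaile and Le proved that greedy $(1+\epsilon)$-spanners of $H$-minor-free graphs are light,
provided that those of bounded treewidth graphs are. Borradaile, Le and Wulff-Nilsen later removed
the hypothesis by means of a hierarchical clustering. We give a short proof of the unconditional
statement that uses neither the Graph Minor Structure Theorem nor a hierarchy of clusters. We
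consider the lightest tree that has short edges and passes within distance $r$ of every vertex, and
show that the decrease in its weight, as $r$ grows, pays for the spanner. The only outside result
we need is that $H$-minor-free graphs are sparse. The resulting lightness is
$O(|H|\sqrt{\log |H|}\,\epsilon^{-2}\log(2/\epsilon))$.
\end{abstract}

\section{Introduction}

A spanner replaces a weighted graph by a cheaper subgraph with nearly the same distances. For
$0<\epsilon\le 1$, a spanning subgraph $S$ of $G$ is a \emph{$(1+\epsilon)$-spanner} if
$d_S(x,y)\le(1+\epsilon)\,d_G(x,y)$ for all vertices $x,y$.\footnote{Our conventions are collected
in Appendix~\ref{app:notation}.} Its \emph{lightness} is $w(S)/w(\MST(G))$, and we call the spanners
of a class of graphs \emph{light} if this ratio is bounded independently of the number $n$ of
vertices.

The standard construction is the \emph{greedy} spanner of Alth\"ofer et al.~\cite{ADDJS93}, who
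bounded its lightness by $O(1/\epsilon)$ in planar graphs. Grigni~\cite{Grigni00} extended this to
bounded genus. For $H$-minor-free graphs, Grigni and Sissokho~\cite{GS02} obtained a bound
proportional to $\log n$, and Grigni and Hung~\cite{GH12} asked for the following.

\begin{conjecture}[now a theorem~\cite{BLW17}]\label{conj}
For every $H$ and $\epsilon$, the class of $H$-minor-free graphs has light $(1+\epsilon)$-spanners.
\end{conjecture}

\noindent
One motivation is that light spanners make the approximation scheme of Demaine, Hajiaghayi and
Kawarabayashi~\cite{DHK11} for the traveling salesperson problem efficient. Borradaile and Le
reduced the conjecture to bounded treewidth.

\begin{theorem}[Borradaile and Le~\cite{BL17}]\label{thm:BL}
Suppose that greedy $(1+\epsilon)$-spanners of graphs of treewidth $\tw$ have lightness bounded by
a function of $\tw$ and $\epsilon$. Then greedy $(1+\epsilon)$-spanners of $H$-minor-free graphs
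have lightness bounded by a function of $|H|$ and $\epsilon$.
\end{theorem}

Their proof starts from the Graph Minor Structure Theorem~\cite{RS03} and treats surfaces, vortices,
apices and clique-sums in turn. Borradaile, Le and Wulff-Nilsen~\cite{BLW17} then proved the
conclusion outright, with lightness
$O(|H|\sqrt{\log|H|}\,\epsilon^{-3}\log(1/\epsilon))$. They build a hierarchy of clusters, in four
phases per level, while maintaining invariants that tie the diameter of each cluster to a supply of
credit. Le and Solomon~\cite{LS23} refined this method to obtain spanners of lightness
$\tilde O(|H|/\epsilon+1/\epsilon^2)$, and proved a nearly matching lower bound. For large stretch
in general graphs, Bodwin~\cite{Bodwin25} replaced clustering by a direct counting argument. For
minor-free graphs, recent work~\cite{BHT25} still relies on the analysis of~\cite{BLW17}, and we know
of no unconditional proof that avoids the hierarchy.

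In this paper we give such a proof. Call a graph \emph{$\sigma$-minor-sparse} if each of its simple
minors has at most $\sigma$ times as many edges as vertices. In Section~\ref{sec:light}, we show:

\begin{theorem}\label{thm:main}
Let $\sigma\ge2$ and $0<\epsilon\le1$. The greedy $(1+\epsilon)$-spanner of a $\sigma$-minor-sparse
graph has lightness $O\big(\sigma\epsilon^{-2}\log(2/\epsilon)\big)$.
\end{theorem}

\noindent
Kostochka~\cite{Kostochka84} and Thomason~\cite{Thomason84} proved that a simple $n$-vertex graph
with no $K_h$ minor has $O(nh\sqrt{\log h})$ edges. Hence $H$-minor-free graphs are
$O(|H|\sqrt{\log|H|})$-minor-sparse, and Theorem~\ref{thm:main} gives the conclusion of
Theorem~\ref{thm:BL} without using its hypothesis. (Mader's elementary bound
$\sigma=2^{O(|H|)}$~\cite{Mader67} would do for this purpose.) It also gives that hypothesis,
because graphs of treewidth $\tw$ are $\tw$-minor-sparse.

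Several ingredients come from earlier work. Subdividing the spanning tree and grouping edges by
weight are standard~\cite{CW16,BLW17}. Lemma~\ref{lem:count} is a form of Observation~3
of~\cite{BLW17}, and we reprove it. Paying for edges by the decrease of a potential, and treating
branching and path-like parts of a tree separately, are ideas of~\cite{BLW17,LS23}. What is new is
the use of a potential defined by a minimization problem. It is monotone by definition, so we can
analyze each scale from scratch, with no clusters or invariants passed from one scale to the next.
In Euclidean space the analogous minimization is known as the \emph{maximum distance problem}, and
its behavior across scales is related to Jones's traveling salesman theorem;
see~\cite{AGN26,Jones90}.

\section{Counting the edges of a greedy spanner}

The greedy algorithm scans the edges of $G$ in nondecreasing order of weight. It keeps $uv$ when the
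edges kept so far contain no $u$-to-$v$ path of weight less than $(1+\epsilon)w(uv)$. Let $S$ be its
output. We use only two well-known properties of $S$~\cite{ADDJS93}, whose proofs are recalled in
Appendix~\ref{app:proofs}. First, $S$ contains a minimum spanning tree $T$ of $G$. Second, for every
edge $e\in S\setminus T$ and every walk $W$ in $S-e$ between the endpoints of $e$,
\begin{equation}\label{eq:greedy}
  w(W)\ \ge\ (1+\epsilon)\,w(e).
\end{equation}

From now on $G$, and hence $S$, is $\sigma$-minor-sparse with $\sigma\ge 2$. We scale the weights so
that every edge of $S\setminus T$ of positive weight has weight at least $1$. We then subdivide the
edges of $T$ until each has weight at most $\epsilon/20$. This preserves $w(S)/w(T)$ and
Equation~\eqref{eq:greedy}, and $S$ remains $\sigma$-minor-sparse (Appendix~\ref{app:proofs}).
Distances are measured in $S$ unless a subscript says otherwise.

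The next lemma is the only place where we use sparsity.

\begin{lemma}\label{lem:count}
Let $F\subseteq S\setminus T$ consist of edges of weight at least $L>0$. Let $P$ be a set of vertices
such that every endpoint of an edge of $F$ is at distance less than $\epsilon L/4$ from $P$. Then
$|F|\le\sigma|P|$.
\end{lemma}

\begin{proof}
A shortest-path forest rooted at $P$ partitions the vertices at distance less than $\epsilon L/4$
from $P$ into $|P|$ trees, each of diameter less than $\epsilon L/2$. These trees contain no edge of
$F$, and by Equation~\eqref{eq:greedy} no edge of $F$ has both endpoints in one tree. Suppose that
distinct edges $e,e'\in F$, with $w(e')\le w(e)$, join the same two trees. Then the endpoints of $e$
are joined in $S-e$ by a path of weight less than $w(e')+\epsilon L\le(1+\epsilon)w(e)$, again
contradicting Equation~\eqref{eq:greedy}. So contracting the trees and keeping only the edges of $F$
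gives a simple minor of $S$ with $|P|$ vertices and $|F|$ edges.
\end{proof}

\section{The greedy spanner of a minor-sparse graph is light}\label{sec:light}

\subsection{Definitions: skeletons and their weight}

For $r\ge\epsilon/20$, an \emph{$r$-skeleton} is a connected subgraph of $S$ such that
\begin{enumerate}
\item each of its edges has weight at most $r$, and
\item every vertex of $S$ is within distance $r$ of one of its vertices.
\end{enumerate}
Let $\Phi(r)$ be the minimum weight of an $r$-skeleton. The tree $T$ is an $r$-skeleton, and an
$r$-skeleton is also an $r'$-skeleton for every $r'\ge r$. Therefore $\Phi$ is nonincreasing and
$0\le\Phi(r)\le w(T)$. We will show that the edges of weight about $L$ force $\Phi$ to drop.

\begin{lemma}\label{lem:scale}
Let $L\ge1$ and $r=\epsilon L/20$, and let $F$ be the set of edges of $S\setminus T$ with weight in
$[L,2L)$. Then
\[
  w(F)\ \le\ O(\sigma/\epsilon^2)\cdot\big(\Phi(r)-\Phi(4L)\big).
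\]
\end{lemma}

\paragraph{Overview.}
We turn a lightest $r$-skeleton into a $4L$-skeleton in two steps. Trimming its ends saves
$\Omega(r)$ for each leaf or branch vertex that remains. Where an edge of $F$ arrives far from all
of these vertices, we add that edge and delete a heavier path, which again saves $\Omega(r)$. Every
endpoint of $F$ is then near a place where we saved, so Lemma~\ref{lem:count} bounds $|F|$ in terms
of the total saving.

\subsection{Handling one scale}

In this subsection we prove Lemma~\ref{lem:scale}. We may assume that $F\ne\emptyset$. Note that
$20r=\epsilon L\le L$.

\paragraph{Trimming the skeleton.}
Let $K_0$ be an $r$-skeleton of weight $\Phi(r)$; we may take it to be a tree. Let $K$ be an
inclusion-minimal subtree of $K_0$ such that $d_{K_0}(z,K)\le2r$ for all vertices $z$ of $K_0$. Every
vertex of $S$ is within distance $3r$ of $K$. For each endpoint $v$ of an edge of $F$, fix a vertex
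$a(v)$ of $K$ within distance $3r$ of $v$, and call it an \emph{anchor}.

For $uv\in F$, take a shortest path from $u$ to $a(u)$, then the path in $K$ to $a(v)$, then a
shortest path to $v$. This walk avoids $uv$, since its edges have weight at most $3r<L$. As
$\epsilon w(uv)\ge20r$, Equation~\eqref{eq:greedy} gives
\begin{equation}\label{eq:far}
  d_K\big(a(u),a(v)\big)\ \ge\ (1+\epsilon)w(uv)-6r\ \ge\ w(uv)+14r.
\end{equation}
In particular $K$ has at least one edge. Let $B$ be the set of vertices whose degree in $K$ is not
$2$.

\begin{claim}\label{clm:trim}
$w(K)\le\Phi(r)-r|B|/2$.
\end{claim}

\begin{proof}
Let $x$ be a leaf of $K$. By minimality, some vertex $z$ of $K_0$ has $d_{K_0}(z,K-x)>2r$. The path
in $K_0$ from $z$ to $K$ must then end at $x$. It has weight more than $r$, because the edge of $K$
at $x$ has weight at most $r$. The paths obtained from different leaves lie in different components
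of $K_0-E(K)$. Finally, at least half of the vertices of $B$ are leaves.
\end{proof}

\paragraph{Exchanging paths for edges.}
Let $M$ be a maximal set of anchors that are at distance more than $6L$, measured in $K$, from $B$
and from each other.

\begin{claim}\label{clm:exchange}
$\Phi(4L)\le w(K)-2r|M|$.
\end{claim}

\begin{proof}
For $x\in M$, let $I_x$ be the set of vertices $z$ of $K$ with $d_K(x,z)\le3L$. These sets are
pairwise disjoint, and all their vertices have degree $2$ in $K$. Choose an edge $e_x=uv\in F$ with
$a(u)=x$, and put $y_x=a(v)$. There is an $x$-to-$y_x$ walk $W_x$ in $S$, through $e_x$, with
$w(W_x)\le w(e_x)+6r$.

Draw an arc from $x$ to $x'\in M\setminus\{x\}$ if $y_x\in I_{x'}$. At most one arc leaves each
vertex, so every nonempty subgraph of the resulting graph has a vertex of degree at most $2$, and
the graph is $3$-colorable. A largest color class $M'$ has $|M'|\ge|M|/3$, and $y_x\notin I_{x'}$
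for all distinct $x,x'\in M'$.

Starting from the tree $K$, we perform the following \emph{exchange} for each $x\in M'$ in turn.
\begin{quote}
Let $Q$ be the longest initial part of the $x$-to-$y_x$ path in the current tree that stays in
$I_x$. Add a new edge $xy_x$ of weight $w(W_x)$, and delete the edges and the internal vertices of
$Q$.
\end{quote}
The exchange for $x'$ deletes only vertices of $I_{x'}$, and adds or deletes only edges with both
endpoints in $I_{x'}\cup\{y_{x'}\}$. So when the turn of $x$ comes, $y_x$ is still present, and each
vertex of $I_x$ has the same incident edges as in $K$. In particular $Q$ is a path of $K$.

If $Q$ ends at $y_x$, then $w(Q)\ge w(e_x)+14r$ by Equation~\eqref{eq:far}. Otherwise the next edge
after $Q$ is an edge of $K$ leaving $I_x$, so $w(Q)>3L-r\ge 2L+14r>w(e_x)+14r$. In both cases $Q$
has at least one edge, lies on the cycle created by $xy_x$, and has internal vertices of degree $2$.
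Thus the exchange produces a tree, and lowers the weight by $w(Q)-w(W_x)\ge8r$.

In the final tree, replace each new edge $xy_x$ by the walk $W_x$. We obtain a connected subgraph of
$S$ of weight at most $w(K)-8r|M|/3$, all of whose edges have weight less than $2L$. It contains
$M'$, and each vertex of $K$ that it omits is within distance $3L$ of $M'$. Every vertex of $S$ is
therefore within distance $3r+3L\le4L$ of it, so it is a $4L$-skeleton.
\end{proof}

\paragraph{Bounding the weight of $F$.}
Let $Z=B\cup M$. By Claims~\ref{clm:trim} and~\ref{clm:exchange},
\begin{equation}\label{eq:Z}
  r|Z|\ \le\ 2\big(\Phi(r)-\Phi(4L)\big).
\end{equation}
Since $Z\supseteq B$, cutting $K$ at the vertices of $Z$ splits it into $|Z|-1$ paths. By the
maximality of $M$, every anchor is within distance $6L$ in $K$ of $Z$, and hence of an end of any of
these paths that contains it.

Let $P$ be a maximal set of anchors whose pairwise distances in $K$ exceed $r$. Each of the paths
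contains at most $2(6L/r+1)\le242/\epsilon$ vertices of $P$, so $|P|\le242|Z|/\epsilon$. Every
endpoint of an edge of $F$ is within distance $3r+r<\epsilon L/4$ of $P$. By Lemma~\ref{lem:count},
the identity $L=20r/\epsilon$ and Equation~\eqref{eq:Z},
\[
  w(F)\ \le\ 2L\cdot\sigma|P|\ \le\ \frac{40r}{\epsilon}\cdot\frac{242\,\sigma|Z|}{\epsilon}
  \ \le\ \frac{20000\,\sigma}{\epsilon^2}\big(\Phi(r)-\Phi(4L)\big).
\]
This proves Lemma~\ref{lem:scale}.\qed

\subsection{Adding up the scales}

For $i\ge0$, let $r_i=\epsilon2^i/20$ and let $F_i$ be the set of edges of $S\setminus T$ with weight
in $[2^i,2^{i+1})$. Put $m=\lceil\log_2(80/\epsilon)\rceil$. Then $r_{i+m}\ge4\cdot2^i$, and so
$\Phi(r_{i+m})\le\Phi(4\cdot 2^i)$. Applying Lemma~\ref{lem:scale} with $L=2^i$ and telescoping, we get
\[
  w(S\setminus T)=\sum_{i\ge0}w(F_i)
  \ \le\ O(\sigma/\epsilon^2)\sum_{i\ge0}\big(\Phi(r_i)-\Phi(r_{i+m})\big)
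  \ \le\ O(\sigma/\epsilon^2)\sum_{i=0}^{m-1}\Phi(r_i).
\]
The last sum is at most $m\cdot w(T)$. This proves Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:BL}.\qed

\subsection{Toward the optimal lightness}

For fixed $|H|\ge6$, the $\Omega(1/\epsilon^2)$ lower bound of Le and Solomon~\cite{LS23} for
$K_{|H|}$-minor-free graphs shows that Theorem~\ref{thm:main} is tight up to the factor
$\log(2/\epsilon)$. Our bound is smaller than that of~\cite{BLW17} by a factor of $1/\epsilon$. It
does not match the joint dependence $\tilde O(|H|/\epsilon+1/\epsilon^2)$ of~\cite{LS23}, nor does it
recover the separate $O(\pw^2/\epsilon)$ bound of~\cite{BL17} for graphs of pathwidth $\pw$. We count
a saving of only $\Theta(r)$ for each vertex of $Z$, although a long branch or a long cycle can save
$\Theta(L)$. Keeping track of the actual savings may lead to a short proof of the sharper bound
of~\cite{LS23} as well.

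\begin{thebibliography}{99}
\small

\bibitem{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete Comput. Geom.} 9:81--100, 1993.

\bibitem{AGN26}
E.~Alvarado, S.~Ghinassi and L.~Naples.
Minimizers of the maximum distance problem via an analyst's traveling salesperson algorithm.
arXiv:2603.14119, 2026.

\bibitem{Bodwin25}
G.~Bodwin.
An alternate proof of near-optimal light spanners.
\emph{TheoretiCS} 4, Article 2, 2025.

\bibitem{BHT25}
G.~Bodwin, G.~Hoppenworth and Z.~Tan.
Multiplicative spanners in minor-free graphs.
arXiv:2504.16463, 2025.

\bibitem{BL17}
G.~Borradaile and H.~Le.
Light spanners for bounded treewidth graphs imply light spanners for $H$-minor-free graphs.
arXiv:1703.10633, 2017.

\bibitem{BLW17}
G.~Borradaile, H.~Le and C.~Wulff-Nilsen.
Minor-free graphs have light spanners.
In \emph{FOCS}, pages 767--778, 2017. arXiv:1711.00821.

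\bibitem{CW16}
S.~Chechik and C.~Wulff-Nilsen.
Near-optimal light spanners.
In \emph{SODA}, 2016.

\bibitem{DHK11}
E.~D. Demaine, M.~Hajiaghayi and K.~Kawarabayashi.
Contraction decomposition in $H$-minor-free graphs and algorithmic applications.
In \emph{STOC}, 2011.

\bibitem{Grigni00}
M.~Grigni.
Approximate TSP in graphs with forbidden minors.
In \emph{ICALP}, 2000.

\bibitem{GH12}
M.~Grigni and H.-H. Hung.
Light spanners in bounded pathwidth graphs.
In \emph{MFCS}, 2012. arXiv:1104.4669.

\bibitem{GS02}
M.~Grigni and P.~Sissokho.
Light spanners and approximate TSP in weighted graphs with forbidden minors.
In \emph{SODA}, 2002.

\bibitem{Jones90}
P.~W. Jones.
Rectifiable sets and the traveling salesman problem.
\emph{Invent. Math.} 102:1--15, 1990.

\bibitem{Kostochka84}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica} 4:307--316, 1984.

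\bibitem{LS23}
H.~Le and S.~Solomon.
A unified framework for light spanners.
In \emph{STOC}, 2023. arXiv:2008.10582.

\bibitem{Mader67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.} 174:265--268, 1967.

\bibitem{RS03}
N.~Robertson and P.~D. Seymour.
Graph minors. XVI. Excluding a non-planar graph.
\emph{J. Combin. Theory Ser. B} 89:43--76, 2003.

\bibitem{Thomason84}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.} 95:261--265, 1984.

\end{thebibliography}

\appendix

\section{Notation}\label{app:notation}

Graphs are finite and have nonnegative edge weights $w$. The input graph $G$ is connected; otherwise
we argue in each component. The weight of a subgraph or walk is the sum of its edge weights, with
multiplicity in the case of a walk. We write $d_K$ for distance in a subgraph $K$, and the distance
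to a subgraph or vertex set is the distance to its nearest vertex. A minimum spanning tree of $G$ is
denoted by $\MST(G)$, and $|H|$ is the number of vertices of $H$. The notation $\tilde O$ hides
factors polylogarithmic in $|H|$ and $1/\epsilon$. All constants hidden by $O(\cdot)$ in our bounds
are absolute.

\section{Routine proofs}\label{app:proofs}

\begin{proof}[Proof of the two properties of the greedy spanner]
The algorithm keeps every edge that joins two components of the current subgraph. So it keeps every
edge chosen by Kruskal's algorithm on the same ordering, and these edges form $T$.

For Equation~\eqref{eq:greedy}, we may assume that $W$ is a path. Let $f$ be the edge of the cycle
$C=W+e$ that was kept last. Then $w(e)\le w(f)$, and the path $C-f$ was present when $f$ was scanned.
Hence
\[
  (1+\epsilon)w(e)\ \le\ (1+\epsilon)w(f)\ \le\ w(C)-w(f)\ \le\ w(C)-w(e)\ =\ w(W).
\]
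The same proof applies if the algorithm also rejects $uv$ when the current distance equals
$(1+\epsilon)w(uv)$.
\end{proof}

\begin{proof}[Proof that subdivision preserves $\sigma$-minor-sparsity for $\sigma\ge2$]
Subdivide one edge by a new vertex $z$, and let $J$ be a simple minor of the new graph. If $\{z\}$ is
not a branch set of $J$, then $z$ is deleted or contracted into a neighbor, so $J$ is a minor of the
old graph. Otherwise $z$ has degree at most $2$ in $J$, and $J-z$ is a minor of the old graph. Then
$J$ has at most $\sigma(|J|-1)+2\le\sigma|J|$ edges.
\end{proof}

\end{document}
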